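\documentclass[reprint,nofootinbib,amsmath,amssymb,prd]{revtex4-2}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\mth}{m_\mathrm{th}}
\newcommand{\keV}{\,\mathrm{keV}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{A Cold Start for the Shi-Fuller Mechanism: 8--15 keV Sterile Neutrino
Dark Matter from a Neutrino Fermi Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Shi-Fuller (SF) production of sterile neutrino dark matter in a
degenerate sea of active neutrinos, followed by a release of entropy before big
bang nucleosynthesis (BBN). The release cools the dark matter and dilutes the
lepton asymmetry together with it. The large initial asymmetry more than
compensates for the dilution, so that no increase in the mixing angle is needed.
We reduce the Boltzmann equation to a closed system that includes lepton number
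depletion and the heating of the sea, and derive analytic lower bounds on the
abundance and phase-space density of the sterile neutrinos. These give benchmarks
with $m_s=8$--$15\keV$ and $\sin^2(2\theta)=(0.8$--$2.8)\times10^{-13}$ that form
all of the dark matter, have an rms velocity below that of an $8.5\keV$ thermal
relic, and lie below current x-ray limits. The initial asymmetry is flavor
universal and satisfies the latest BBN bound with no cancellation among flavors.
In a standard thermal history, the same structure formation limit was found to
require $m_s\gtrsim35\keV$. The entropy release thus lowers the SF mass threshold
by a factor of four, to within a factor of two of the limit set by the exclusion
principle. The scenario predicts an x-ray line at $4$--$7.5\keV$ and a positive
neutrino degeneracy parameter of order $10^{-2}$ at BBN.
\end{abstract}

\maketitle

\section{Introduction}

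A sterile neutrino with a mass of a few to a few tens of keV is among the most
economical candidates for the dark matter. Its mixing with the active neutrinos
can produce it in the early Universe~\cite{DW,SF,AFP}, and two kinds of
observation test the result.

The first is small-scale structure. Limits on warm dark matter (WDM) are usually
quoted as limits on the mass $\mth$ of a thermal relic. Strong lensing combined
with galaxy counts~\cite{Zelko} gives $\mth>8.5\keV$ (95\% CL), in the
calibration of Refs.~\cite{VA,Vogel}. We adopt this limit throughout. The second
is x-ray astronomy. A Majorana sterile neutrino decays to a photon of energy
$m_s/2$ at the rate~\cite{PW}
\begin{equation}
\Gamma_\gamma=1.36\times10^{-22}\,\sin^2(2\theta)\,
(m_s/\mathrm{keV})^5\ \mathrm{s}^{-1},
\label{eq:decay}
\end{equation}
which is strongly constrained by \textit{NuSTAR}~\cite{Roach,Krivonos}.

In the Shi-Fuller (SF) mechanism~\cite{SF}, a lepton asymmetry makes the
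conversion resonant, so that a small mixing angle suffices. Large asymmetries can
evade big bang nucleosynthesis (BBN) constraints if flavor oscillations later
cancel them~\cite{FP,Domcke}. Vogel \textit{et al.}~\cite{Vogel} used this
freedom to show that SF production satisfies both kinds of observation for
$m_s\gtrsim35\keV$ and $\sin^2(2\theta)\lesssim10^{-14}$. Akita
\textit{et al.}~\cite{Akita} and Kasai \textit{et al.}~\cite{Kasai} refined the
production calculation, and Gorbunov and Kalashnikov~\cite{GK} showed that the
yield saturates at very large asymmetries. These studies reach smaller mixing
angles, but larger asymmetries generally make the spectrum warmer, so light
sterile neutrinos remain excluded.

The heavy window is now in question as well. Tran~\cite{Tran} found that the
matter potential of muons spoils the cancellation along the $L_\mu-L_\tau$
direction for normal mass ordering (see also Ref.~\cite{FP26}). X-ray limits then
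require $m_s\lesssim16$--$18\keV$, as they do for flavor-universal asymmetries.
Whether other flavor directions survive is unsettled.

In this work, we show that SF production is viable at $m_s=8$--$15\keV$ if the
asymmetry is removed by dilution rather than by flavor cancellation. Before a
large release of entropy, an asymmetry that is small at BBN corresponds to a
degenerate Fermi sea. The resonance then copies this sea into the sterile state,
and the dark matter momenta are set by the Fermi momentum instead of the
temperature. We introduce no new neutrino interaction. We do add one cosmological
ingredient, a vacuum-like energy density that is released at a temperature near
$10\MeV$.

Several elements of this picture have precedents. Dilution is a familiar way to
cool sterile neutrinos~\cite{ASK,KTY,Patwardhan}, and such models already permit
masses near $10\keV$, as does a resonance induced by a scalar field~\cite{BCG}.
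Resonant production has been studied with dilution by the QCD
transition~\cite{AF}, with modified expansion rates~\cite{GLT}, and during the
injection of lepton number~\cite{Kasai}. Degenerate fermion dark matter has been
obtained by other means~\cite{Choi}. To our knowledge, the new elements here are
SF production in a cold sea, the result that the subsequent dilution costs
nothing in mixing angle, and the analytic bounds that establish the window.

We first derive the sterile neutrino phase-space distribution (PSD). We then
follow the lepton number through production and dilution, and relate the PSD to
$\mth$. Finally, we bound $\mth$ and the abundance and compare them with
observations. All numbers below are evaluations of closed-form expressions.

\section{Methods}

\subsection{Dark matter production}
\label{sec:prod}

We consider one sterile neutrino that mixes with $\nu_e$, and make three
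assumptions about the background.
\begin{enumerate}
\item Before conversion, each neutrino flavor has the same positive net density
$n_0\propto a^{-3}$ and degeneracy parameter $\xi_0=\mu_\nu/T\gg1$.
\item The plasma consists of photons, $e^\pm$ and active neutrinos, treated as
massless and in equilibrium.
\item Any other energy density $\rho_x$ exchanges no energy with the plasma until
production has ended. It is then released into the plasma without changing lepton
number or producing sterile neutrinos.
\end{enumerate}
We examine the accuracy of the second assumption in Sec.~\ref{sec:accuracy}.

We use the quasiclassical Boltzmann equation of Refs.~\cite{Akita,Kasai}, where
it was checked against the quantum kinetic equations. At fixed comoving momentum
and for $\theta\ll1$, it reads
\begin{equation}
\frac{df_s}{dt}=\frac{\Gamma}{4}\,
\frac{\Delta^2\sin^2(2\theta)}{(\Delta-V)^2+\Gamma^2/4}\,(f_e-f_s).
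\label{eq:boltz}
\end{equation}
Here $\Delta=m_s^2/2p$, while $f_e$, $\Gamma$ and $V$ are the occupation number,
interaction rate and matter potential of $\nu_e$. Let $Nn_0$ be the density of
sterile neutrinos produced so far. The net active densities are then
$(1-N)n_0$, $n_0$ and $n_0$. The mixing flavor counts twice in the
potential~\cite{AFP}, so
\begin{equation}
V=4\sqrt2\,G_Fn_0\,(1-N/2).
\end{equation}
Only neutrinos, and not antineutrinos, are resonant.

We define the Fermi momentum $p_F=(6\pi^2n_0)^{1/3}$ and the comoving momentum
$y=p/p_F$, so that $dN=3y^2f_s\,dy$. As a time variable we use
$z=p_*/p_F\propto a$, where
\begin{equation}
p_*=\left(\frac{3\pi^2m_s^2}{4\sqrt2\,G_F}\right)^{1/4}
=81.8\MeV\left(\frac{m_s}{10\keV}\right)^{1/2}.
\end{equation}
The resonance condition $\Delta=V$ becomes
\begin{equation}
y=\frac{z^4}{1-N/2}.
\label{eq:res}
\end{equation}
The resonance sweeps upward through the sea and reaches its surface at
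$z\simeq1$.

Three seas at zero temperature have energy density $\rho_F=3p_F^4/8\pi^2$. We
write the combined energy density of the plasma and sterile neutrinos as
$(1+\delta)\rho_F$. The constant $\delta$ measures the initial thermal energy.
The expansion rate is
\begin{equation}
H=\frac{H_*}{z^2}\sqrt{1+\delta+\frac{\rho_x}{\rho_F}},\qquad
H_*=\frac{p_*^2}{2\sqrt2\,\pi M_\mathrm{Pl}},
\end{equation}
with $M_\mathrm{Pl}=2.435\times10^{18}\,\mathrm{GeV}$. We denote by $\lambda$ the
largest value of $\rho_x/\rho_F$ for $z\le1$.

The resonance is very narrow, with $\Gamma/\Delta\lesssim10^{-6}$. Integrating
Eq.~\eqref{eq:boltz} across it gives the usual Landau-Zener form~\cite{SF,KF},
\begin{equation}
f_s=f_e\,(1-e^{-g}),\qquad
g=\frac{\pi\Delta\sin^2(2\theta)}{2H\,d\ln y/d\ln z},
\label{eq:LZ}
\end{equation}
with all quantities evaluated at the crossing. Differentiating
Eq.~\eqref{eq:res} gives $d\ln y/d\ln z=4/(1-bf_s)$, where $b=3y^3/(2-N)$. Using
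$\Delta=m_s^2z/(2p_*y)$, we obtain
\begin{equation}
g=g_0\,(1-bf_s),\qquad
g_0=\frac{\gamma\,y^{-1/4}(1-N/2)^{3/4}}{\sqrt{1+\delta+\rho_x/\rho_F}}.
\label{eq:g}
\end{equation}
The mass and mixing angle enter through the combination
\begin{align}
\gamma&=\frac{\pi m_s^2\sin^2(2\theta)}{16\,p_*H_*}\nonumber\\
&=0.0775\left(\frac{m_s}{10\keV}\right)^{1/2}
\frac{\sin^2(2\theta)}{10^{-13}}.
\label{eq:gamma}
\end{align}

The right side of Eq.~\eqref{eq:LZ} decreases with $f_s$ and vanishes at
$f_s=1/b$. There is therefore a unique solution, and it has $bf_s<1$. Each mode
is crossed once, and
\begin{equation}
f_s\le1-e^{-\gamma y^{-1/4}},\qquad
N(y)\le\tfrac{12}{11}\gamma\,y^{11/4}.
\label{eq:upper}
\end{equation}
The bounds below are derived for
\begin{equation}
\gamma\le0.5,\qquad\delta\le0.05,\qquad\delta+\lambda\le0.3 .
\label{eq:domain}
\end{equation}

\subsection{Lepton number evolution}

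\subsubsection{During dark matter production}

Each conversion leaves a hole in the $\nu_e$ sea. Collisions refill the hole,
which lowers the Fermi surface and heats the plasma. Both effects change $f_e$,
so we need to control them.

Let $u_\alpha=\mu_{\nu_\alpha}/p_F$, $\hat T=T/p_F$ and $w=\pi^2\hat T^2$, and
let $r_\alpha=(1-N,1,1)$ be the net densities in units of $n_0$. The exact
relations for massless Fermi gases, with $g_*=10.75$, are
\begin{align}
r_\alpha&=u_\alpha^3+u_\alpha w,\label{eq:number}\\
\frac{\rho_\mathrm{plasma}}{\rho_F}
&=\frac13\sum_\alpha\left(u_\alpha^4+2u_\alpha^2w\right)+\frac{43}{45}w^2
\nonumber\\
&=\frac13\sum_\alpha\left(\frac{r_\alpha^2}{u_\alpha^2}-\frac{2w^2}{45}\right).
\label{eq:energy}
\end{align}
Energy conservation closes the system:
\begin{equation}
\frac{\rho_\mathrm{plasma}}{\rho_F}=1+\delta-\frac49\int y\,dN .
\label{eq:cons}
\end{equation}
At $N=0$, Eqs.~\eqref{eq:number} and \eqref{eq:energy} give $\delta$ in terms of
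$\xi_0$. For $\xi_0=30$, they give $\delta=0.0073$.

We first bound the temperature. For each flavor,
\begin{equation}
\frac{r^2}{u^2}-\frac{2w^2}{45}\ge r^{4/3}+\frac23\,r^{2/3}w .
\label{eq:ineq}
\end{equation}
To see this, rescale to $r=1$ and write $1/u=1+\epsilon$ with $\epsilon\ge0$.
Then $w=1+\epsilon-(1+\epsilon)^{-2}\le3\epsilon$, and the left side is at least
$1+2\epsilon+3\epsilon^2/5\ge1+2w/3$.

We insert Eq.~\eqref{eq:ineq} into Eq.~\eqref{eq:cons}, and use
$(1-N)^{2/3}\ge1-N$ and $(1-N)^{4/3}\ge1-4N/3+2N^2/9$. This gives
\begin{equation}
\frac{2w}{3}\left(1-\frac N3\right)
\le\delta+\frac49\int(1-y)\,dN-\frac{2N^2}{27}.
\label{eq:heat}
\end{equation}
Modes with $y>1$ only reduce the integral. For the others we use
Eq.~\eqref{eq:upper} and Jensen's inequality with the normalized weight
$12y^2(1-y)$, for which $\langle y^{-1/4}\rangle=64/55$. The first two terms on
the right of Eq.~\eqref{eq:heat} then sum to at most
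\begin{equation}
A=\delta+\tfrac19\left(1-e^{-64\gamma/55}\right).
\end{equation}
For $A\le0.3$, the quadratic $A(1+A/2)(1-N/3)-A+2N^2/27$ has a negative
discriminant and is positive. Hence, at all times,
\begin{equation}
w\le\bar w\equiv\tfrac32A\,(1+A/2).
\label{eq:wbar}
\end{equation}

We next show that the resonance sees a sharp Fermi edge. At the crossing,
$f_e=n_F(\psi)$, where $n_F(\psi)=1/(e^\psi+1)$ and $\psi=(y-u_e)/\hat T$. In
terms of the comoving entropy $S$, energy $E$ and electron lepton number $r_e$
of the plasma,
\begin{equation}
\psi=y\,\frac{\partial S}{\partial E}+\frac{\partial S}{\partial r_e}.
\end{equation}
Expansion leaves these variables unchanged, while conversion changes $(E,r_e)$
by $-(y,1)\,dN$. Thus $\psi$ is the derivative of $S$ along $(y,1)$, and the
state moves in the opposite direction. Since $S$ is concave, this motion can only
increase $\psi$. Adding the explicit dependence on $y$, we find
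\begin{equation}
\frac{d\psi}{dy}\ge\frac1{\hat T}\ge\frac{\pi}{\sqrt{\bar w}}.
\label{eq:slope}
\end{equation}

It follows that $\psi$ vanishes at a unique momentum $Y$, the edge. There
Eq.~\eqref{eq:number} reads
\begin{equation}
Y^3+Yw=1-N(Y).
\label{eq:edge}
\end{equation}
This implies $Y\le1$. Because $N(Y)\le Y^3$, it also implies $N(Y)\le1/2$.
Combining it with Eqs.~\eqref{eq:upper} and \eqref{eq:wbar} gives
\begin{equation}
Y\ge Y_-\equiv\left(\frac{1-\bar w}{1+12\gamma/11}\right)^{4/11}.
\end{equation}
We define $x=y/Y$, $d=|x-1|$ and $\tau=\sqrt{\bar w}/(\pi Y_-)$.
Equation~\eqref{eq:slope} then yields
\begin{equation}
\begin{aligned}
f_e&\ge1-n_F(d/\tau)&&(x\le1),\\
f_e&\le n_F(d/\tau)&&(x\ge1).
\end{aligned}
\label{eq:sharp}
\end{equation}
These estimates assumed $N<1$. In the domain of Eq.~\eqref{eq:domain}, they show
that the modes above the edge add less than $0.2$ to $N(Y)\le1/2$. By continuity,
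the assumption holds throughout.

\subsubsection{After production and cosmological constraints}

Our example of $\rho_x$ is the false vacuum energy of a supercooled dark sector.
Transitions of this kind, at scales of tens to hundreds of MeV, have been studied
in connection with pulsar timing data~\cite{Balan,Goncalves}. If the energy is
released promptly and reheats the plasma to $T_R$, then
\begin{equation}
\lambda=0.0207\left(\frac{T_R}{10\MeV}\right)^4
\left(\frac{10\keV}{m_s}\right)^2 .
\label{eq:lambda}
\end{equation}
We take $T_R=10\MeV$. This is above the lower limit on the reheating temperature
of about $6\MeV$~\cite{Barbieri}, so the active neutrinos thermalize again.

Let $\ell=n_0/s$ after reheating, where $s$ is the entropy density. The time of
the release sets $\ell$ and has no effect on the earlier production. It is the
one parameter that we adjust to obtain $\Omega_\mathrm{DM}h^2=0.120$, which
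requires
\begin{equation}
m_sN\ell=0.437\,\mathrm{eV}.
\label{eq:abundance}
\end{equation}
From here on, $N$ without an argument denotes the final value.

The three flavors are left with asymmetries $(1-N)\ell$, $\ell$ and $\ell$. We
require that even the largest of these obey the flavor-universal BBN
bound~\cite{Tran},
\begin{equation}
\ell<5.7\times10^{-4},
\label{eq:bbn}
\end{equation}
which corresponds to a degeneracy parameter below $0.016$. We therefore do not
rely on any cancellation by flavor oscillations.

For $\xi_0=30$, the initial asymmetry per entropy is $n_0/s\simeq1$, so the
dilution factor is about $2\times10^3$. The release occurs when
$p_F=(279\,\ell)^{1/3}T_R\simeq0.5\,T_R$, after about two $e$-folds of vacuum
domination. The resonance is by then at $p/T_R\gtrsim10^4$, so it does not
produce sterile neutrinos from the reheated plasma.

\subsection{Cosmological structure}

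We define $\mth$ as the mass of the thermal relic that has the same density and
rms velocity as the sterile neutrinos. For most of the nonthermal PSDs examined
in Ref.~\cite{Ballesteros}, this rule reproduces the transfer function at the
half-mode scale to 3\%. It amounts to matching the phase-space density of Hogan
and Dalcanton~\cite{HD}, which we normalize as
\begin{equation}
\Q=\frac{N}{\left(\tfrac53\langle y^2\rangle\right)^{3/2}} .
\end{equation}
A single helicity state filled to a uniform occupation $f$ below a sharp edge has
$\Q=f$. A thermal relic with two helicity states has
$\Q_\mathrm{th}=9\zeta(3)\,[25\zeta(5)/\zeta(3)]^{-3/2}=0.1080$. Since
$\rho/\langle v^2\rangle^{3/2}\propto m^4\Q$,
\begin{equation}
\mth=m_s\,(\Q/\Q_\mathrm{th})^{1/4}=1.744\,\Q^{1/4}m_s .
\label{eq:mth}
\end{equation}
The exclusion principle gives $\Q\le2$ for a Majorana fermion. No production
mechanism can therefore reach $\mth>8.5\keV$ with $m_s<4.1\keV$.

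To bound $\Q$ from below, we note that for any $Y$,
\begin{equation}
\frac{15}2\int_0^\infty x^2(1-x^2)f_s(xY)\,dx
=\frac{5N}{2}\left(\frac1{Y^3}-\frac{\langle y^2\rangle}{Y^5}\right)\le\Q .
\label{eq:var}
\end{equation}
The inequality holds because the middle expression is largest at
$Y^2=5\langle y^2\rangle/3$, where it equals $\Q$. We take $Y$ to be the edge. We
then need a lower bound on $f_s$ below the edge and an upper bound above it.

Above the edge, Eqs.~\eqref{eq:upper} and \eqref{eq:sharp} give
\begin{equation}
f_s\le P_+\,n_F(d/\tau),\qquad P_+=1-e^{-\gamma Y_-^{-1/4}} .
\label{eq:above}
\end{equation}

Below the edge, we use $f_s\le g$ in Eq.~\eqref{eq:g} to obtain
$1/g\le1/g_0+b$. Equation~\eqref{eq:edge} and $N(y)\le N(Y)$ give
$b\le3x^3/2$. For $N\le1/2$, convexity gives $(1-N/2)^{-3/4}\le1+0.482N$. We
define $\gamma_-=\gamma/\sqrt{1+\delta+\lambda}$ and use Eq.~\eqref{eq:upper},
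$y\le x$ and $\gamma/\gamma_-\le\sqrt{1.3}$. The result is
$1/g_0\le x^{1/4}/\gamma_-+0.6x^3$, and hence
\begin{equation}
f_s\ge h(v)\,[1-n_F(d/\tau)],\qquad
v(x)=\frac{x^{1/4}}{\gamma_-}+2.1x^3,
\label{eq:below}
\end{equation}
where $h(v)=1-e^{-1/v}$.

Two properties of this bound allow it to be integrated. First,
$\langle h(v)\rangle\ge h(\langle v\rangle)$ for any normalized weight with
$\langle v\rangle\ge1$. Indeed, $h$ is convex for $v>1/2$ and concave for
$v<1/2$, and its tangent at any $v\ge1$ meets the axis $v=0$ at or below
$h(0)=1$. That tangent therefore lies below $h$ everywhere. Second, $x^2/v(x)$
increases on $[0,1]$ when $\gamma_-\le5/6$, so that
\begin{equation}
x^2h(v)\le\frac{x^2}{v}\le g_1\equiv\frac1{1/\gamma_-+2.1}.
\label{eq:g1}
\end{equation}

We now evaluate Eq.~\eqref{eq:var}. The weight $\frac{15}2x^2(1-x^2)$ is
normalized on $[0,1]$, with $\langle x^{1/4}\rangle=80/91$ and
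$\langle x^3\rangle=5/16$. In the thermal correction below the edge, we use
Eq.~\eqref{eq:g1} and $1-x^2\le2d$. Above the edge, we use
$x^2(x^2-1)=2d+5d^2+4d^3+d^4$. The integrals $\int_0^\infty q^kn_F(q)\,dq$ equal
$\pi^2/12$, $3\zeta(3)/2$, $7\pi^4/120$ and $45\zeta(5)/2$ for $k=1,\dots,4$.
Rounding the subtracted coefficients upward, we find
\begin{align}
\Q\ge{}&h\!\left(\frac{80}{91\gamma_-}+\frac{21}{32}\right)
-\frac{5\pi^2}4g_1\tau^2\nonumber\\
&-P_+\left(12.34\tau^2+67.7\tau^3+171\tau^4+175\tau^5\right).
\label{eq:Qbound}
\end{align}

The same steps with the weight $3x^2$ give $N(Y)\ge Y^3n_*$, where
\begin{equation}
n_*=h\!\left(\frac{12}{13\gamma_-}+\frac{21}{20}\right)-3g_1\tau\ln2 .
\end{equation}
Equation~\eqref{eq:edge} gives $Y^3\ge[1-N(Y)]/(1+\pi^2\tau^2)$. The final
abundance therefore satisfies
\begin{equation}
N\ge\frac{n_*}{1+\pi^2\tau^2+n_*}.
\label{eq:Nbound}
\end{equation}
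Equations~\eqref{eq:Qbound} and \eqref{eq:Nbound} hold for the closed system of
Eqs.~\eqref{eq:LZ}, \eqref{eq:g} and \eqref{eq:number}--\eqref{eq:cons}
throughout the domain of Eq.~\eqref{eq:domain}. They involve no expansion in the
depletion or the heating.

\section{Results}

\subsection{The light SF window}

The scalings are simplest for weak conversion in a cold sea, where $\gamma$,
$\delta$ and $\lambda$ are all small. The PSD is then $f_s=\gamma y^{-1/4}$ for
$y<1$ and zero above. This gives $N=12\gamma/11$, $\langle y^2\rangle=11/19$ and
$\Q=1.15\gamma$, so that
\begin{align}
\mth&\simeq9.5\keV\left(\frac{m_s}{10\keV}\right)^{9/8}
\left[\frac{\sin^2(2\theta)}{10^{-13}}\right]^{1/4},\label{eq:scale1}\\
\ell&\simeq5.2\times10^{-4}\left(\frac{10\keV}{m_s}\right)^{3/2}
\frac{10^{-13}}{\sin^2(2\theta)}.\label{eq:scale2}
\end{align}
These are the counterparts of the power-law fits of Ref.~\cite{Vogel}. They
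neglect depletion and heating, so we base our conclusions on the bounds instead.

Our main results are given in Table~\ref{tab:main}. Every entry forms all of the
dark matter, has $\mth>8.5\keV$, and satisfies Eq.~\eqref{eq:bbn}. As an example,
the first row has $\lambda=0.0324$, $\gamma_-=0.1903$, $\bar w=0.0453$,
$Y_-=0.917$ and $\tau=0.0739$. The three terms of Eq.~\eqref{eq:Qbound} then give
$\Q\ge0.1727-0.0092-0.0180$.

\begin{table*}
\caption{Benchmarks for $\xi_0=30$ and $T_R=10\MeV$. The lower bounds on $\Q$ and
$N$ follow from Eqs.~\eqref{eq:Qbound} and \eqref{eq:Nbound}. The bounds on
$\mth$ and $\ell$ follow from Eqs.~\eqref{eq:mth} and \eqref{eq:abundance}.
Observations require $\mth>8.5\keV$ and $\ell<5.7\times10^{-4}$.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_s$ (keV) & $\sin^2(2\theta)$ & $\gamma$ & $\Q$ & $N$ & $\mth$ (keV) &
$10^4\,\ell$ & $\Gamma_\gamma$ ($10^{-30}\,\mathrm{s}^{-1}$)\\
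\midrule
8  & $2.8\times10^{-13}$ & 0.194 & $>0.145$ & $>0.113$ & $>8.6$  & $<4.9$ & 1.2\\
9  & $2.2\times10^{-13}$ & 0.162 & $>0.129$ & $>0.101$ & $>9.4$  & $<4.9$ & 1.8\\
10 & $1.6\times10^{-13}$ & 0.124 & $>0.107$ & $>0.085$ & $>9.9$  & $<5.2$ & 2.2\\
12 & $1.2\times10^{-13}$ & 0.102 & $>0.092$ & $>0.074$ & $>11.5$ & $<5.0$ & 4.1\\
15 & $8.0\times10^{-14}$ & 0.076 & $>0.072$ & $>0.059$ & $>13.5$ & $<5.0$ & 8.3\\
\end{tabular}
\end{ruledtabular}
\end{table*}

To compare with x-ray limits, we use the standard thermal history as a reference.
Reference~\cite{Tran} computed the mixing angle that a flavor-universal asymmetry
requires at the bound of Eq.~\eqref{eq:bbn}. That angle stays below the observed
limits from $5$ to $16\keV$, for every halo profile considered there. Any smaller
angle is also allowed in this range.

We can estimate the reference angle from Eqs.~\eqref{eq:LZ} and \eqref{eq:g}.
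Without dilution, $f_e\simeq n_F(y/\hat T)$, with
$\hat T^3=45/(12\pi^4g_*\ell)$ and $1+\delta=4g_*\pi^4\hat T^4/45$. Using
$3\int_0^\infty q^{7/4}n_F\,dq=4.27$, we obtain
\begin{equation}
N\simeq\frac{4.27\,\gamma\,\hat T^{3/4}}{\pi^2\sqrt{4g_*/45}}\simeq0.50\,\gamma
\label{eq:hot}
\end{equation}
for $\ell=5.7\times10^{-4}$ and $g_*\simeq17$, as appropriate for production near
$100\MeV$. The reference angle is then
\begin{equation}
\sin^2(2\theta)\simeq2.0\times10^{-13}\,(10\keV/m_s)^{3/2}.
\label{eq:ref}
\end{equation}
This estimate omits depletion and the sharing of the asymmetry with charged
leptons, both of which raise the angle. All entries in Table~\ref{tab:main} lie
at or below Eq.~\eqref{eq:ref}. The margin is smallest at $8$--$9\keV$, where the
observed \textit{NuSTAR} limit is also stronger than expected~\cite{Krivonos}.

Equation~\eqref{eq:hot} also shows why the scenario works. At the same mixing
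angle and the same final asymmetry, a cold sea gives $N\simeq1.09\gamma$ rather
than $0.50\gamma$. The resonance occurs at a similar lepton density in the two
cases, but the cold Universe expands much more slowly. This more than makes up
for its smaller number of neutrinos. Dilution by a factor of $2\times10^3$ thus
\emph{reduces} the required $\sin^2(2\theta)$, by about a factor of two in the
weak-conversion limit.

\subsection{Accuracy of the approximations}
\label{sec:accuracy}

At the Fermi edge, $H\simeq3\times10^{-19}\MeV$ and $T$ is a few MeV. The
neutrino collision rate, of order $G_F^2p_F^3T^2$, exceeds $H$ by roughly $10^3$,
which justifies the use of equilibrium distributions. The electron mass affects
only the small $w^2$ term in Eq.~\eqref{eq:energy}. The thermal contribution to
$V$ has relative size $p_F^2/m_Z^2\sim10^{-6}$, and nonresonant production is
suppressed by $\Gamma/\Delta$.

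Active flavor oscillations do not act on a flavor-universal state, but they could
redistribute the $\nu_e$ deficit. A preexisting baryon asymmetry prevents this.
The $\nu_e$ sea converts neutrons into protons, and the accompanying electrons
give a potential $\sqrt2G_Fn_B\simeq3\times10^{-14}\MeV$. This is about $10^3$
times the atmospheric oscillation frequency.

Muons are Boltzmann suppressed, since their chemical potential
$\mu_{\nu_\mu}-\mu_{\nu_e}$ is small. Charged pions are suppressed once
$p_F<m_\pi$. Only the modes with $y<(p_*/m_\pi)^4$ cross the resonance before
then, when a pion condensate may be present. They make up about $0.1\%$ of the
abundance at $8\keV$ and $3\%$ at $15\keV$. Removing them altogether would lower
$\mth$ by about $2\%$ or less.

The largest uncertainty is the mapping to $\mth$, because our PSD has a sharper
edge than a thermal one. To estimate it, we compare the free-streaming kernels
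$\langle\sin(kv)/(kv)\rangle$. The kernel falls to $1/2$ at
$k\langle v^2\rangle^{1/2}=1.94$ for a filled sphere and at $2.19$ for a
Fermi-Dirac distribution. Matching at this point would lower $\mth$ by $9\%$,
which moves the lower end of the window from $8$ to $9\keV$.

Our criterion is not more lenient than that of Ref.~\cite{Vogel}. The undiluted
PSD, $f_s\propto q^{-1/4}n_F(q)$ with $q=p/T$, has
$\langle q^2\rangle^{1/2}=3.36$. Matching its rms velocity to that of an
$8.5\keV$ relic would require
$m_s\simeq72\,(10.75/g_*)^{1/3}\keV\simeq60\keV$.

\section{Discussion and Conclusions}

We have shown that SF production in a cold neutrino sea, followed by a release of
entropy, can account for all of the dark matter at $m_s=8$--$15\keV$. Under the
same limit $\mth>8.5\keV$, the previous SF window began at
$35\keV$~\cite{Vogel}. The new window is within a factor of two of the lowest
mass allowed for any Majorana fermion. It needs no cancellation among flavors, so
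it is unaffected by the recent revision of those
cancellations~\cite{Tran,FP26}. Production takes place with almost no hadrons in
the plasma, which removes the main QCD uncertainty.

The result is conditional on the cosmological history of Sec.~\ref{sec:prod}, and
it does not weaken the limits that apply to a standard history. Like
Ref.~\cite{Vogel}, we take the initial asymmetry as an input, here with
$n_0/s\simeq1$. We have also not constructed a particular dark sector. Our bounds
apply to any sector that meets the third assumption and Eq.~\eqref{eq:domain}.
They do not cover a slowly decaying matter component, which would heat the sea
during production. A linear Boltzmann calculation of the transfer function would
sharpen the lower end of the window.

The scenario can be tested in three ways. First, Eqs.~\eqref{eq:bbn} and
\eqref{eq:scale2} place a floor under the x-ray signal, at
$\Gamma_\gamma\simeq10^{-30}(m_s/10\keV)^{7/2}\,\mathrm{s}^{-1}$. Second, the
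benchmarks leave a positive degeneracy parameter of order $10^{-2}$ at BBN, close
to the present sensitivity of helium measurements. Third, they imply a cutoff in
small-scale structure near $\mth\simeq9$--$14\keV$. Deeper line searches at
photon energies of $4$--$7.5\keV$, together with these two cosmological
measurements, can confirm or exclude the window.

\end{document}
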